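# A short proof that weakly vertex-decomposable complexes are squarefree glicci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagel and Römer proved that every weakly vertex-decomposable simplicial complex is squarefree glicci. We give a short proof, valid over any field, that uses no theorem of liaison theory. It rests on one observation: the ideal generated by the facet monomials of a pure complex is self-dual. Dualizing its inclusion into the face ring produces the Gorenstein ideals needed for the links.

## 1. Introduction

### The theorem

Let $K$ be a field, $V$ a set of $n$ elements, and $S=K[x_i:i\in V]$. Write $x_F=\prod_{i\in F}x_i$. A simplicial complex $\Delta$ on $V$ is a nonempty family of subsets of $V$ that is closed under taking subsets. Not every element of $V$ need be a vertex. Put
$$I_\Delta=(x_F:F\notin\Delta)=\bigcap_{F\text{ a facet}}(x_i:i\notin F),\qquad K[\Delta]=S/I_\Delta .$$
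The deletion and the link of a vertex $v$ are the following complexes on $V\setminus\{v\}$:
$$\operatorname{del}v=\{F\in\Delta:v\notin F\},\qquad \operatorname{lk}v=\{F\in\operatorname{del}v:F\cup\{v\}\in\Delta\}.$$

A pure complex $\Delta$ is *weakly vertex-decomposable* if $\Delta=\{\emptyset\}$, or if it has a vertex $v$ such that $\operatorname{lk}v$ is weakly vertex-decomposable and one of the following holds:

* **(a)** $\Delta$ is a cone with apex $v$, that is, $\operatorname{del}v=\operatorname{lk}v$;
* **(b)** $\operatorname{del}v$ is Cohen–Macaulay of the same dimension as $\Delta$.

This is [NR, Definition 3.1], with the initial case spelled out. Simplices are covered by (a).

Two proper homogeneous ideals $I,L$ are *G-linked*, written $I\sim L$, if $G:I=L$ and $G:L=I$ for some homogeneous ideal $G$ with $S/G$ Gorenstein.

**Theorem** ([NR, Theorem 3.3], stated there for infinite $K$). *A weakly vertex-decomposable complex $\Delta$ is squarefree glicci. More precisely, there is a chain*
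$$I_\Delta=I_0\sim I_1\sim\dots\sim I_{2s}$$
*in $S$ in which every $I_{2j}$ is a squarefree monomial ideal and $I_{2s}$ is generated by variables. Moreover, $\Delta$ is Cohen–Macaulay.*

### Known proofs

The simplest proof I know of is the original one. It passes from $\Delta$ to the cone over $\operatorname{lk}v$ by the basic double link theorem of Kleppe, Migliore, Miró-Roig, Nagel and Peterson ([KMMNP, Proposition 5.10], [NR, Lemma 2.3]). Written out, it has four ingredients.

1. The canonical module of a generically Gorenstein, graded Cohen–Macaulay ring embeds as a homogeneous ideal with Gorenstein quotient. This is a graded form of [BH, Proposition 3.3.18].
2. A homogeneous nonzerodivisor is chosen to move that ideal inside the ideal to be linked.
3. Gorenstein duality gives $G:(G:\mathfrak a)=\mathfrak a$ for unmixed $\mathfrak a\supseteq G$ of the same codimension [PS].
4. Linkage preserves the Cohen–Macaulay property [PS].

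Klein and Rajchgot [KR] recover the theorem from their work on geometric vertex decomposition. That route uses Hartshorne's extension of the basic double link theorem to G-biliaisons [H, Theorem 3.5].

A recent preprint of Somasundaram [So] shows that all Cohen–Macaulay monomial ideals over an infinite field are glicci, using filtrations of maximal Cohen–Macaulay modules. Its statement does not require every second ideal to be a squarefree monomial ideal, so it does not contain the theorem above.

### What is new

The new point is that the Gorenstein ideals can be obtained from the self-duality of the facet ideal. One exact sequence gives a homogeneous copy of the canonical module that already lies inside the ideal to be linked. This removes the embedding theorem in 1, together with generic Gorensteinness, and it removes all of 2. Ingredients 3 and 4 are also unnecessary. They are replaced by a remark on minimal primes and by the depth lemma.

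I keep the induction of [NR] and the idea, from [KMMNP], of linking by a canonical ideal and a multiple of it. The mapping cone argument in Step 3 is standard. Gräbe [G] embedded the canonical module of a face ring as an ideal by means of relative simplicial homology, and I claim no novelty for that ideal itself.

Section 2 is the complete proof. Section 3, which the proof does not use, gives the regularities of the linking ideals and closed formulas for them.

## 2. The proof

Modules are finitely generated and graded, and $\operatorname{Ext}$ is taken over $S$. We use three textbook facts about free resolutions [E, Chapters 17–19 and Corollary 21.16].

* **(A)** If $M\ne0$ has codimension $c$, then $\operatorname{Ext}^i(M,S)=0$ for $i<c$, and $\operatorname{Ext}^c(M,S)\neq0$.
* **(B)** A quotient $S/\mathfrak a$ of codimension $c$ is Cohen–Macaulay if and only if it has a free resolution of length $c$. It is Gorenstein if the last term of such a resolution has rank one.
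* **(C)** If $P$ is generated by $c$ variables, then $\operatorname{Ext}^c(S/P,S)\cong (S/P)(c)$, by the Koszul complex.

**Lemma.** *Let $\Delta$ be pure, and let $v$ be a vertex such that $\Gamma=\operatorname{del}v$ is Cohen–Macaulay of the same dimension as $\Delta$. Put $I=I_\Delta$ and $J=I_{\operatorname{lk}v}S$. Then $I\sim L\sim J$ for some ideal $L$.*

*Proof.* Let $d=\dim\Delta+1\geq 1$, and put
$$x=x_v,\qquad \mathfrak c=I_\Gamma S,\qquad R=S/\mathfrak c=K[\Gamma][x].$$
The ring $R$ is Cohen–Macaulay of codimension $c=n-d-1$, and $x$ is a nonzerodivisor on it. We have $\mathfrak c\subseteq J$. Sorting the nonfaces of $\Delta$ by whether they contain $v$ gives $I=\mathfrak c+xJ$.

**Step 1: the facet ideal is self-dual.** Let $N\subseteq R$ be the ideal generated by the monomials $x_F$, where $F$ runs over the facets of $\Gamma$. These facets have $d$ elements, so none of them lies in $\operatorname{lk}v$. Hence $N\subseteq JR$. Removing them lowers the dimension of $\Gamma$ by one, so $R/N$ has codimension $c+1$.

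A monomial divisible by $x_F$ is nonzero in $R$ exactly when its support is $F$ or $F\cup\{v\}$. Therefore
$$N=\bigoplus_F x_FR\cong\bigoplus_F (S/P_F)(-d),\qquad P_F=(x_i:i\notin F\cup\{v\}).$$
Each $P_F$ is generated by $c$ variables, so (C) gives $\operatorname{Ext}^c(N,S)\cong N(c+2d)$.

**Step 2: dualize its inclusion.** Put $\omega=\operatorname{Ext}^c(R,S)$ and $T=\operatorname{Ext}^{c+1}(R/N,S)$. We have $\operatorname{Ext}^c(R/N,S)=0$ by (A), and $\operatorname{Ext}^{c+1}(R,S)=0$ by (B). So the sequence $0\to N\to R\to R/N\to0$ yields an exact sequence
$$0\longrightarrow\omega\longrightarrow N(c+2d)\longrightarrow T\longrightarrow0 .$$
Let $W\subseteq N$ be the image of $\omega$. It is a homogeneous ideal of $R$. The module $T$ is annihilated by $N$, and it is nonzero by (A). Thus
$$N^2\subseteq W\subsetneq N\subseteq JR. \tag{$*$}$$

**Step 3: two Gorenstein ideals.** For $e=0,1$, let $G_e\subseteq S$ be the preimage of $x^eW$. Both $R/N$ and $R/xR$ have codimension $c+1$, and $xN^2\subseteq x^eW\subseteq N$. Hence $G_e$ has codimension $c+1$.

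Let $0\to C_c\to\dots\to C_0=S$ be the minimal free resolution of $R$. By (A), its dual is a resolution of $\omega$ of length $c$. Its last term $C_0^*$ has rank one.

The ideal $x^eW$ is isomorphic to a shift of $\omega$. Lift the inclusion $x^eW\subseteq R$ to the two resolutions and take the mapping cone. This resolves $S/G_e$, has length $c+1$, and ends in a shift of $C_0^*$. By (B), $S/G_e$ is Gorenstein.

**Step 4: the links.** Since $IR=xJR$ and $x$ is a nonzerodivisor, $xW:IR=W:JR$. Taking preimages in $S$, we may define
$$L=G_1:I=G_0:J .$$
By $(*)$, the ideal $L$ is proper, $G_1\subseteq I$, and $G_0\subseteq J$.

Let $(G,\mathfrak a)$ be $(G_1,I)$ or $(G_0,J)$. It remains to show that $G:L=\mathfrak a$, and the inclusion $\supseteq$ is clear. Since $\Delta$ and $\operatorname{lk}v$ are pure, $\mathfrak a$ is an intersection of primes $P$ of codimension $c+1$. Each such $P$ is minimal over $G$, so $P=G:h$ for some $h\in S$. Then $h\in G:\mathfrak a=L$, and so $G:L\subseteq G:h=P$. Intersecting over all $P$ gives $G:L\subseteq\mathfrak a$. ∎

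**Proof of the Theorem.** We use induction on $\dim\Delta$. If $\Delta=\{\emptyset\}$, then $I_\Delta$ is generated by variables and $K[\Delta]=K$.

Otherwise take $v$ as in the definition, and put $J=I_{\operatorname{lk}v}S$. The theorem holds for $\operatorname{lk}v$. Adjoining the variable $x_v$ preserves colon ideals and the Gorenstein and Cohen–Macaulay properties. So $J$ has a chain of the required kind, and $S/J$ is Cohen–Macaulay.

In case (a) we have $I_\Delta=J$, and we are done. In case (b), put the two links of the Lemma in front of the chain for $J$. Finally, consider the exact sequence
$$0\longrightarrow (S/J)(-1)\xrightarrow{\ x_v\ }K[\Delta]\longrightarrow K[\operatorname{del}v]\longrightarrow0 .$$
Both outer terms are Cohen–Macaulay of dimension $\dim\Delta+1$. By the depth lemma, so is $K[\Delta]$. ∎

## 3. Complements

Keep the notation of the Lemma.

### Regularity

The resolution in Step 3 ends with $S(-c-2d-e)$ in position $c+1$. Hence
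$$\operatorname{reg}S/G_1=2d,\qquad \operatorname{reg}S/G_0=2d-1 .$$
So the chain for a $(d-1)$-dimensional complex has at most $2d$ links. The regularities of its Gorenstein rings are strictly decreasing and at most $2d$.

No construction gives a better general bound on the regularity. Let $\Delta$ consist of all sets of size at most $d$, with $n\geq d+2$. A Gorenstein ideal $G\subseteq I_\Delta$ of the same codimension contains no nonzero form of degree at most $d$. So the $h$-vector of $S/G$ increases strictly through degree $d$. It is symmetric, so it extends at least to degree $2d$, which means $\operatorname{reg}S/G\ge 2d$.

### Closed formulas

Order $V$. Call a face $E\in\Gamma$ with $d-1$ elements a *ridge*. For a ridge $E$, put $P_E=(x_i:i\notin E\cup\{v\})$ and $\varepsilon(E,i)=(-1)^{|\{j\in E\,:\,j<i\}|}$, and define
$$\partial_E=\sum_{i\notin E,\ E\cup\{i\}\in\Gamma}\varepsilon(E,i)\frac{\partial}{\partial x_i},\qquad Q_E=\{f\in P_E:\partial_Ef\in P_E\}.$$
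For suitable linear generators $y_0,\dots,y_c$ of $P_E$ we have $\partial_E=\partial/\partial y_0$, and so $Q_E=(y_0^2,y_1,\dots,y_c)$. Thus $Q_E$ doubles a coordinate subspace in the direction of the simplicial coboundary of $E$.

**Proposition.** *In the Lemma one may take*
$$G_0=\bigcap_EQ_E,\qquad G_1=G_0\cap(\mathfrak c,x),\qquad L=\bigcap_{E\in\operatorname{lk}v}P_E\ \cap\bigcap_{E\notin\operatorname{lk}v}Q_E ,$$
*where $E$ runs over the ridges of $\Gamma$.*

*Proof.* We use the known description of the canonical module of a Cohen–Macaulay face ring [BH, Section 5.7]. After adjoining $x$, it says that $\omega$ is, up to shift, the kernel $Z$ of the boundary map
$$\bigoplus_FS/P_F\longrightarrow\bigoplus_ES/P_E,\qquad (a_F)_F\longmapsto\Big(\sum_i\varepsilon(E,i)\,a_{E\cup\{i\}}\Big)_E .$$
The ideal $W=\{\sum_Fx_Fa_F:(a_F)\in Z\}$ of $R$ is therefore isomorphic to a shift of $\omega$. It contains every $x_F^2$ and no $x_F$, so it satisfies $(*)$. Steps 3 and 4 use nothing else about $W$.

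The preimage of $N$ in $S$ is $\bigcap_EP_E$. Write an element of it as $f=g+\sum_Fx_Fa_F$, with $g\in\mathfrak c$ and $a_F\in K[x_j:j\in F\cup\{v\}]$. The $x_i$-derivative of a monomial lies in $P_E$ unless that monomial is supported in $E\cup\{i,v\}$. Hence
$$\partial_Ef\equiv x_E\sum_i\varepsilon(E,i)\,a_{E\cup\{i\}}\pmod{P_E}.$$
So $f$ lies in every $Q_E$ if and only if $(a_F)\in Z$. This is the formula for $G_0$.

The formula for $G_1=\mathfrak c+xG_0$ follows because $\mathfrak c\subseteq G_0$ and $x$ is a nonzerodivisor modulo $G_0$.

Finally, $L=\bigcap_E(Q_E:J)$, and each $Q_E$ is $P_E$-primary. If $E\in\operatorname{lk}v$, then $P_E$ is a minimal prime of the radical ideal $J$, so $Q_E:J=Q_E:P_E=P_E$. Otherwise $x_E\in J\setminus P_E$, so $Q_E:J=Q_E$. ∎

**Example.** Let $\Delta$ consist of four isolated vertices, and take $v=4$. The only ridge is $\emptyset$, and the formulas give $L=J=(x_1,x_2,x_3)$ together with
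$$G_0=(x_1-x_2,\ x_2-x_3,\ x_1^2),$$
$$G_1=\big(x_1x_2,\ x_1x_3,\ x_2x_3,\ x_4(x_1-x_2),\ x_4(x_2-x_3)\big).$$
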